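\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dg}{^\circ}

\title{Spanning Ratios for Continuous and Rotated Yao Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given points in the plane and an angle $\theta$, the continuous Yao graph $cY(\theta)$ joins each point to a nearest neighbor in every cone of aperture $\theta$ with apex at that point. This graph is known to be a spanner for $\theta\le 2\pi/3$ and not to be one for $\theta\ge\pi$. The angles in between have been open since 2014. We show that $cY(\theta)$ is a spanner for all of them, with spanning ratio less than $5/\cos(\theta/2)$. At $\theta=2\pi/3$ our proof gives the bound $6$, slightly below the previous $6.0411$.

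We also answer the companion question about Yao graphs in which every point rotates its $k$ cones independently of the other points. These graphs are spanners for all choices of rotations if and only if $k\ge5$. For $k\le4$ they fail even when the rotations are random.

Finally, we show that the spanning ratio of $cY(\theta)$ grows at least as fast as $(\pi-\theta)^{-1/2}$, and that in three dimensions $cY(\theta)$ stops being a spanner before $\theta$ reaches $\pi$.
\end{abstract}

\section{Introduction}

Let $S$ be a finite set of points in the plane. Joining every two points by a straight edge makes every route as short as possible, but most of these edges are not needed if a moderate detour is acceptable. A graph on $S$, with edges weighted by Euclidean length, is a \emph{$t$-spanner} if any two points $a$ and $b$ are connected by a path of length at most $t|ab|$. The least such $t$ is its \emph{spanning ratio}. A construction is called a \emph{spanner} if its spanning ratio is bounded over all point sets. The book of Narasimhan and Smid~\cite{NS} surveys the subject.

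A classical construction is the \emph{Yao graph} $Y_k$~\cite{FJ,Yao}. It cuts the plane around each point into $k$ equal cones, oriented alike at all points, and joins the point to a nearest neighbor in each cone. Alth\"ofer et al.~\cite{ADDJS} proved that $Y_k$ is a spanner for large $k$. Bose et al.~\cite{BDD} gave the bound $1/(1-2\sin(\pi/k))$ for $k\ge7$ and also settled $k=4$. Damian and Raudonis~\cite{DR} settled $k=6$, and Barba et al.~\cite{Y5} settled $k=5$. For $k\le3$, El Molla~\cite{EM} showed that $Y_k$ is not a spanner. The proofs for $k=4,5,6$ all depend on the common orientation of the cones.

Points that model wireless devices need not share a compass. This motivated the \emph{continuous Yao graph} $cY(\theta)$, in which a cone of aperture $\theta$ sweeps around each point and every point that is nearest in some position of the cone becomes a neighbor. It was introduced by Barba et al.~\cite{cY}; see~\cite{cYj} for the journal version. They proved that its spanning ratio is at most $1/(1-2\sin(\theta/4))$ for $\theta<2\pi/3$ and at most $6.0411$ for $\theta\le2\pi/3$, and that $cY(\pi)$ is not a spanner. The paper~\cite{cY} closes with two questions. Is $cY(\theta)$ a spanner for $2\pi/3<\theta<\pi$? And is $Y_k$ a spanner for $k\ge3$ if each point picks the orientation of its cones at random? To our knowledge the first question has remained open for every angle in this range, and the second for $3\le k\le6$.

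In this paper we answer both. For $2\pi/3\le\theta<\pi$ we show that $cY(\theta)$ has spanning ratio at most
\[
 \frac{4-\cos\theta}{(2+\cos\theta)\cos(\theta/2)},
\]
so $cY(\theta)$ is a spanner exactly when $\theta<\pi$. The bound equals $6$ at $\theta=2\pi/3$ and is $O(1/(\pi-\theta))$ as $\theta$ approaches $\pi$.

Our starting point is the analysis of $Y_5$ in~\cite{Y5}. When one edge out of $a$ makes too little progress towards $b$, that analysis works from whichever end is better placed, or takes an edge from each end and applies induction to the gap between them. The bound $6.0411$ was obtained from the same scheme. For wide cones one edge from each end is not enough, so we let both ends travel as far as necessary. The new ingredient is that they may stop \emph{in the middle of an edge}. We choose the stopping places by minimizing the gap plus a multiple of the distance traveled, in the spirit of Ekeland's variational principle~\cite{Ek}, and then return to vertices by random rounding.

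For the second question, we prove that five or more cones give a spanner however they are rotated. The case of five cones again rests on choosing the better end. The case of six cones needs an additional invariant.

Finally, we give three lower bounds. The spanning ratio of $cY(\theta)$ is $\Omega((\pi-\theta)^{-1/2})$; four or fewer rotated cones do not give a spanner; and our main theorem does not extend to three dimensions.

We now fix the definitions used throughout. All graphs are undirected, and $d(a,b)$ is the length of a shortest path from $a$ to $b$. The graph $cY(\theta)$ has an edge $pq$ whenever $q$ is a closest point of $S\setminus\{p\}$ in some closed cone with apex $p$ and aperture $\theta$. Increasing $\theta$ can only remove edges. In a \emph{rotated Yao graph} $RY_k$, each point $p$ has its own partition of the plane into $k$ half-open cones with apex $p$ and aperture $2\pi/k$, and is joined to a closest point in each nonempty cone. Ties are broken arbitrarily.

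All our upper bounds are proved by induction on distance, in the following form. If a graph is not a $t$-spanner, take a closest pair $a,b$ with $d(a,b)>t|ab|$ and scale so that $|ab|=1$. We call $a,b$ a \emph{critical pair}. Since all closer pairs have short paths, a critical pair satisfies
\begin{equation}\label{eq:crit}
 d(a,u)+t|uv|+d(v,b)>t\qquad\text{for all }u,v\in S\text{ with }|uv|<1 .
\end{equation}

\section{Spanning ratio of $cY(\theta)$}\label{sec:cy}

In this section we fix $\theta$ with $2\pi/3\le\theta<\pi$ and an angle $\alpha$ with $\theta/2<\alpha<\pi/2$. At the end we let $\alpha$ tend to $\theta/2$. We use only one property of the graph.

\begin{lemma}\label{lem:cone}
If an open cone with apex $p\in S$ and aperture $2\alpha$ contains a point $q\in S$, then it contains a neighbor $c$ of $p$ in $cY(\theta)$ with $|pc|\le|pq|$.
\end{lemma}
\begin{proof}
Apart from its apex, some closed cone of aperture $\theta$ lies in the open cone and contains $q$. Let $c$ be a closest point in it.
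\end{proof}

Define
\[
 \lambda=\cos\alpha,\qquad \rho=\frac{2}{\sqrt3}\sin\alpha,\qquad
 w=\frac12-\frac{\rho^2}{4},\qquad t=\frac{1-w}{\lambda w}.
\]
Since $\pi/3<\alpha<\pi/2$, we have $\rho>1$ and $1/6<w<1/4$. An edge is \emph{short} if its length is at most $\rho$. The value of $\rho$ is chosen so that a vertex facing a short edge has a short edge of its own. This is the purpose of the next lemma.

\begin{lemma}\label{lem:face}
Let $x$ be an interior point of a segment $e_0e_1$ of length at most $\rho$. Let $v$ be a point with $0<|vx|\le1$ and $\angle vxe_1=\alpha$. Then $|ve_i|\le\rho$ and $\angle xve_i<\alpha$ for some $i\in\{0,1\}$.
\end{lemma}
\begin{proof}
The triangle $vxe_0$ has exterior angle $\alpha$ at $x$, so $\angle xve_0<\alpha$.

Suppose first that $\angle xve_1\ge\alpha$. Then
$\angle ve_1e_0\le\pi-2\alpha<\alpha<\angle e_0ve_1$.
Hence $|ve_0|<|e_0e_1|\le\rho$, and we can take $i=0$.

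Otherwise both endpoints satisfy the angle condition, and it suffices to show that one of them is within distance $\rho$ of $v$. Let $o$ be the foot of the perpendicular from $v$ to the line $e_0e_1$. It lies on the same side of $x$ as $e_1$, and $|vo|\le\sin\alpha$. If $o$ is beyond $e_1$, then $|ve_1|<|vx|\le1<\rho$. If $o$ is on the segment, the endpoint nearer to $o$ is at distance at most $\sqrt{\sin^2\alpha+\rho^2/4}=\rho$ from $v$.
\end{proof}

We regard the short edges as a network of wires, in which two wires are joined only at a common endpoint, even if they cross in the plane. A \emph{position} is a vertex, or an interior point of a specified short edge. For a vertex $a$ and a position $x$, let $\ell(a,x)$ be the length of a shortest route from $a$ to $x$ in this network. If $x$ is a vertex, then $d(a,x)\le\ell(a,x)$. Along a short edge $e_0e_1$ we have
\begin{equation}\label{eq:concave}
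 \ell(a,x)=\min\{\ell(a,e_0)+|e_0x|,\ \ell(a,e_1)+|e_1x|\},
\end{equation}
so $\ell(a,\cdot)$ is concave on each edge reachable from $a$. For positions $x$ and $y$, the symbol $|xy|$ still denotes their distance in the plane.

The following lemma says that the two ends can approach each other at rate $\lambda$.

\begin{lemma}[Descent]\label{lem:descent}
Let $a,b\in S$ with $|ab|=1$. There are positions $x$ and $y$ such that
\[
 |xy|=w\qquad\text{and}\qquad \ell(a,x)+\ell(b,y)\le\frac{1-w}{\lambda}.
\]
\end{lemma}
\begin{proof}
Consider all pairs of positions $(x,y)$ such that $x$ is reachable from $a$, $y$ is reachable from $b$, and $|xy|\ge w$. They form a compact set, on which the function
\[
 F(x,y)=\lambda\bigl(\ell(a,x)+\ell(b,y)\bigr)+|xy|
\]
is continuous. Its minimum is at most $F(a,b)=1$. It therefore suffices to find a minimizer with $|xy|=w$. Suppose that every minimizer has $|xy|>w$. We derive a contradiction in three steps.

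\paragraph{(1) Some minimizer contains a vertex.}
Let $(x,y)$ be a minimizer in which $x$ and $y$ are both interior to edges, with direction vectors $\mathbf e$ and $\mathbf f$. Any three vectors in the plane are linearly dependent, and $x-y\neq0$. So there are numbers $r,s,\mu$ with $(r,s)\ne(0,0)$ and
\[
 r\mathbf e-s\mathbf f=\mu(x-y).
\]
Slide the two positions along their edges to $x_\tau=x+\tau r\mathbf e$ and $y_\tau=y+\tau s\mathbf f$. Then $x_\tau-y_\tau=(1+\mu\tau)(x-y)$.

Let $I$ be the maximal interval around $0$ on which both positions stay on their closed edges and $|x_\tau y_\tau|\ge w$. It is compact and has $0$ in its interior. On $I$ the distance $|x_\tau y_\tau|$ is an affine function of $\tau$, so $F(x_\tau,y_\tau)$ is concave by~\eqref{eq:concave}. A concave function with an interior minimum is constant. Thus an endpoint of $I$ also gives a minimizer. Its distance exceeds $w$ by assumption, so one of its two positions is a vertex.

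By symmetry we may now assume that $(x,v)$ is a minimizer and $v$ is a vertex. Note that $w<|vx|\le F(x,v)\le1$. Let $C$ be the open cone with apex $v$ and aperture $2\alpha$ whose bisector passes through $x$.

\paragraph{(2) The cone $C$ contains a vertex within distance $\rho$ of $v$.}
If $x$ is a vertex, we take $x$ itself. Otherwise $x$ is interior to a short edge $e_0e_1$, labeled so that a shortest route from $a$ reaches $x$ through $e_0$. Let $\gamma=\angle vxe_1$.

Move $x$ a distance $\tau$ towards $e_1$. This changes $F$ by at most $(\lambda-\cos\gamma)\tau+O(\tau^2)$. Moving $x$ the same distance towards $e_0$ instead changes $F$ by at most $(\cos\gamma-\lambda)\tau+O(\tau^2)$. Neither change can be negative for small $\tau>0$. Hence $\cos\gamma=\lambda$, that is, $\gamma=\alpha$. Lemma~\ref{lem:face} now shows that $e_0$ or $e_1$ is the required vertex.

\paragraph{(3) The vertex $v$ can do better.}
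By step~(2) and Lemma~\ref{lem:cone}, there is a short edge $vc$ with $c\in C$. Keep $x$ fixed and move the other position from $v$ a distance $\tau$ along this edge. This changes $F$ by at most
\[
 (\lambda-\cos\angle xvc)\,\tau+O(\tau^2).
\]
Since $\angle xvc<\alpha$, the change is negative for small $\tau>0$. This contradicts minimality.
\end{proof}

It remains to return from positions to vertices.

\begin{theorem}\label{thm:cy}
For $2\pi/3\le\theta<\pi$, the graph $cY(\theta)$ has spanning ratio at most
\[
 \frac{4-\cos\theta}{(2+\cos\theta)\cos(\theta/2)}<\frac{5}{\cos(\theta/2)} .
\]
\end{theorem}
\begin{proof}
We first show that $cY(\theta)$ is a $t$-spanner. If it is not, let $a,b$ be a critical pair, and let $x$ and $y$ be the positions given by Lemma~\ref{lem:descent}.

If $x$ is a vertex, put $U=x$. If $x$ is interior to the edge $e_0e_1$, let $U$ be a random endpoint of this edge, with the two probabilities chosen so that $\E U=x$. Then
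\[
 \E\,|Ux|^2=|e_0x|\cdot|xe_1|\le\rho^2/4 .
\]
Moreover, the concavity in~\eqref{eq:concave} gives $\E\,d(a,U)\le\E\,\ell(a,U)\le\ell(a,x)$. Define $V$ from $y$ in the same way, independently of $U$. The variances add, and $\rho^2/2=1-2w$, so
\[
 \E\,|UV|^2\le w^2+\rho^2/2=(1-w)^2 .
\]
Hence $\E\,|UV|\le1-w$. The random variable $Z=d(a,U)+t|UV|+d(V,b)$ therefore satisfies
\[
 \E Z\le\frac{1-w}{\lambda}+t(1-w)=tw+t(1-w)=t .
\]
On the other hand, $Z\ge t$ whenever $|UV|\ge1$, and $Z>t$ whenever $|UV|<1$, by~\eqref{eq:crit}. The second event has positive probability, because $\E\,|UV|<1$. So $\E Z>t$, a contradiction.

Finally, $w=(2+\cos2\alpha)/6$, and so
\[
 t=\frac{4-\cos2\alpha}{(2+\cos2\alpha)\cos\alpha}.
\]
Letting $\alpha$ decrease to $\theta/2$ gives the theorem.
\end{proof}

For $\theta\le2\pi/3$, the graph $cY(\theta)$ contains $cY(2\pi/3)$ and is thus a $6$-spanner. For $\theta\ge\pi$ it is contained in $cY(\pi)$, which is not a spanner~\cite{cY}; this also follows from Theorem~\ref{thm:lower} below. The classification is now complete.

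\begin{corollary}
In the plane, $cY(\theta)$ is a spanner if and only if $\theta<\pi$.
\end{corollary}

\section{Spanning ratio of $RY_5$}\label{sec:five}

In this section and the next we use $t=100$, a value chosen to keep the calculations short, and we measure angles in degrees. We begin with a simplified form of a lemma from~\cite{Y5} on edges that are short enough to make progress. It also holds with $a$ and $b$ exchanged.

\begin{lemma}\label{lem:step}
Let $a,b$ be a critical pair for $t=100$. Every edge $ac$ satisfies
\[
 |ac|>2\cos\angle bac-0.02 .
\]
In particular, if $|ac|\le1$ then $\angle bac>59\dg$.
\end{lemma}
\begin{proof}
Let $r=|ac|$ and $\phi=\angle bac$, and suppose that $r\le2\cos\phi-2/t$. Then
\[
 |cb|^2=1+r^2-2r\cos\phi\le1-2r/t\le(1-r/t)^2 .
\]
So $|cb|<1$ and $r+t|cb|\le t$, contrary to~\eqref{eq:crit}. For the second claim, $r\le1$ gives $\cos\phi<0.51<\cos59\dg$.
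\end{proof}

The neighbor of $a$ in the cone containing $b$ has $|ac|\le1$, so the lemma already shows that $RY_k$ is a spanner for $k\ge7$. This is well known, since the proof of the bound $1/(1-2\sin(\pi/k))$ in~\cite{BDD} does not use the orientation of the cones.

With five cones, the edges chosen by $a$ and $b$ may both make too little progress, and they may lie on opposite sides of $ab$. We then use an adjacent cone at whichever end is better placed.

\begin{theorem}\label{thm:five}
Every graph $RY_5$ has spanning ratio at most $100$.
\end{theorem}
\begin{proof}
Suppose that $a=(0,0)$, $b=(1,0)$ is a critical pair. Let $c$ be the neighbor of $a$ in the cone containing $b$, and let $c'$ be the neighbor of $b$ in the cone containing $a$. Write $\phi=\angle bac$, and assume that $c$ lies above the line $ab$. By Lemma~\ref{lem:step}, we have $59\dg<\phi<72\dg$, and the height of $c$ satisfies
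\begin{equation}\label{eq:yc}
 y_c>(2\cos\phi-0.02)\sin\phi\ge\sin2\phi-0.02>0.56 .
\end{equation}

\paragraph{Choosing the second edge.}
We claim that, after possibly exchanging the roles of $a$ and $b$, there is an edge $be$ with $e$ on or above the line $ab$ such that
\begin{equation}\label{eq:e}
 |be|<1.18\qquad\text{and}\qquad \psi:=\angle abe\le144\dg-\phi .
\end{equation}
If $c'$ lies above $ab$, take $e=c'$.

Now suppose that $c'$ lies below $ab$. The cone of $a$ containing $b$ extends through some angle $\gamma_a\ge0$ below $ab$. The cone of $b$ containing $a$ extends through some angle $\gamma_b\ge0$ above $ab$. A half-turn about the midpoint of $ab$ exchanges $(a,c,\gamma_a)$ with $(b,c',\gamma_b)$, so we may assume that $\gamma_b\le\gamma_a$. Thus
\[
 \gamma_b\le\gamma_a\le72\dg-\phi<13\dg .
\]
The next cone of $b$ covers the directions that are between $\gamma_b$ and $\gamma_b+72\dg$ above $ba$. It contains $c$, because $\angle abc>29\dg$ by~\eqref{eq:yc}, and $\angle abc\le90\dg-\phi/2<61\dg$ since $|ac|\le|ab|$. Let $e$ be the neighbor of $b$ in this cone. Then $|be|\le|bc|\le2\sin36\dg<1.18$ and $\psi\le\gamma_b+72\dg\le144\dg-\phi$. This proves the claim.

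\paragraph{Bounding the gap.}
Lemma~\ref{lem:step} and~\eqref{eq:e} give $\cos\psi<0.6$, and so $53\dg<\psi<85\dg$. The same lemma gives
\[
 x_c>(2\cos\phi-0.02)\cos\phi,\qquad 1-x_e>(2\cos\psi-0.02)\cos\psi .
\]
Adding these and using $90\dg<\phi+\psi\le144\dg$, we obtain
\[
 x_e-x_c<-1-2\cos(\phi+\psi)\cos(\phi-\psi)+0.03\le 2\cos36\dg-0.97<0.65 .
\]
In the other direction, $x_c-x_e<0.52-(1-1.18\cdot0.6)<0.23$.

For the heights, \eqref{eq:yc} gives $y_e-y_c<1.18-0.56=0.62$. As in~\eqref{eq:yc}, we also have $y_e>\sin2\psi-0.02\ge\sin(288\dg-2\phi)-0.02$. Hence
\[
 y_c-y_e<\sin\phi-\sin(288\dg-2\phi)+0.02 .
\]
The right side is decreasing for $59\dg\le\phi\le72\dg$, so it is at most $\sin59\dg-\sin170\dg+0.02<0.71$.

It follows that $|ce|<\sqrt{0.65^2+0.71^2}<0.97$. Therefore
\[
 |ac|+100|ce|+|eb|<1+97+1.18<100,
\]
contrary to~\eqref{eq:crit}.
\end{proof}

\section{Spanning ratio of $RY_6$}\label{sec:six}

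With six cones, the point $c$ of the previous proof can lie just outside the adjacent cone of $b$, so a different argument is needed. As in the analysis of $Y_6$ in~\cite{Y5}, the only difficult configurations are nearly equilateral.

The \emph{greedy path} from $p$ to $q$ starts at $p$ and repeatedly follows the edge chosen in the cone that contains $q$. A step from $p'$ has length at most $|p'q|$ and makes an angle less than $60\dg$ with $p'q$. Each step thus gets strictly closer to $q$, and the path ends at $q$. The \emph{apexes} of $pq$ are the two points that form an equilateral triangle with $p$ and $q$.

We need two facts about greedy paths in $RY_6$. Their proofs are in Section~\ref{sec:deferred}.

\begin{lemma}[Apex]\label{lem:apex}
The greedy path from $p$ to $q\ne p$ has a vertex $z\ne p$, reached after length at most $1.1|pq|$, such that $|zq|\le0.975|pq|$ or $z$ is within distance $0.3|pq|$ of an apex of $pq$.
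\end{lemma}

\begin{lemma}[Hexagon]\label{lem:hex}
Let $X$ be a closed regular hexagon centered at $q$ and containing $p$. Then all vertices after $p$ on the greedy path from $p$ to $q$ lie in the interior of $X$.
\end{lemma}

\begin{theorem}\label{thm:six}
Every graph $RY_6$ has spanning ratio at most $100$.
\end{theorem}
\begin{proof}
Let $a,b$ be a critical pair, and let $c$ be the neighbor of $a$ in the cone containing $b$. By Lemma~\ref{lem:step}, we have $59\dg<\angle bac<60\dg$ and $0.98<|ac|\le1$. So $|cb|<1$, and $c$ is within distance $0.04$ of an apex $o$ of $ab$.

The apexes of $cb$ are the images of $c$ under the two rotations by $60\dg$ about $b$. One of these rotations takes $o$ to $a$. Hence one apex $o_1$ of $cb$ is within distance $0.04$ of $a$. Call the other one $o_2$.

\paragraph{(1) Walking from both ends.}
Apply Lemma~\ref{lem:apex} to the greedy path from $c$ to $b$ to get a vertex $z$, and to the greedy path from $b$ to $c$ to get a vertex $z'$. Then $d(a,z)\le2.1$ and $d(z',b)\le1.1$. We say that a point is \emph{near} $o_i$ if it is within distance $0.3$ of it. Each of the following four cases contradicts~\eqref{eq:crit} for the stated pair $(u,v)$.
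\begin{itemize}
\item If $|zb|\le0.975$, take $(z,b)$. The left side of~\eqref{eq:crit} is at most $2.1+97.5$.
\item If $|cz'|\le0.975$, take $(c,z')$. It is at most $1+97.5+1.1$.
\item If $z'$ is near $o_1$, take $(a,z')$. It is at most $34+1.1$.
\item If both $z$ and $z'$ are near $o_2$, take $(z,z')$. It is at most $2.1+60+1.1$.
\end{itemize}
The only remaining possibility is that $z$ is near $o_1$. Then $|az|\le0.34$.

\paragraph{(2) The path from $c$ cannot return to $a$.}
Choose coordinates with origin $a$ so that the cone of $a$ containing $b$ and $c$ is bounded by the directions $0\dg$ and $60\dg$, and $b$ has direction $\gamma$ with $0\le\gamma<1\dg$. Let $W$ be the closed wedge at $a$ between the directions $-60\dg$ and $60\dg$. It is the closure of the union of two cones of $a$.

Let $X$ be the regular hexagon centered at $b$ whose sides have outer normals $30\dg,90\dg,\dots,330\dg$ and lie at distance $m=\sin(60\dg-\gamma)$ from $b$. The two lines bounding $W$ are parallel to sides of $X$, and their distances from $b$ are $m$ and $\sin(60\dg+\gamma)\ge m$. Hence $X\subseteq W$.

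We check that $c\in X$. The constraint with normal $150\dg$ holds because $c\in W$. The constraint with normal $90\dg$ holds because
\[
 y_c-y_b\le\sin60\dg-\sin\gamma\le\sin(60\dg-\gamma)=m .
\]
The unit vector $o-b$ has direction $120\dg+\gamma$, so its inner product with each of the other four unit normals is at most $\sin\gamma$. Since $|co|\le0.04$, these four constraints hold as well.

By Lemma~\ref{lem:hex}, the vertex $z$ lies in the interior of $W$. In particular, $z\neq a$, and $z$ lies in one of the two cones of $a$ that make up $W$. The neighbor $c_1$ of $a$ in that cone has $|ac_1|\le|az|\le0.34$ and $\angle bac_1\le61\dg$. Since $2\cos61\dg-0.02>0.34$, this contradicts Lemma~\ref{lem:step}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The first two constructions in this section are thin convex polygons. They adapt the ellipse used in~\cite{cY} to show that $cY(\pi)$ is not a spanner.

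\subsection{Lower bound for $cY(\theta)$}

\begin{theorem}\label{thm:lower}
For $0<\varepsilon\le1/9$, there is a point set on which $cY(\pi-\varepsilon)$ has spanning ratio at least $1/(2\sqrt\varepsilon)$.
\end{theorem}
\begin{proof}
Let $\theta=\pi-\varepsilon$ and $m=\lceil1/\sqrt\varepsilon\,\rceil$, so that $1\le\varepsilon m^2\le16/9$. Take the points $(j,\pm(2-\varepsilon j^2))$ for all integers $j$ with $|j|\le m$. They are the vertices of a convex polygon made of an upper chain, a lower chain and two vertical sides.

The slopes along each chain have absolute value at most $\varepsilon(2m-1)\le7/9$, and consecutive slopes differ by $2\varepsilon$. Each chain therefore turns by more than $\varepsilon$ at each of its inner vertices. The four remaining angles are less than $3\pi/4$. So every interior angle of the polygon is less than $\theta$. Also, every side has length at most $2$.

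A cone of aperture $\theta$ at a vertex $p$ cannot fit inside the interior angle at $p$. If it contains another vertex, it must therefore contain a polygon neighbor of $p$. Hence all edges of $cY(\theta)$ have length at most $2$. An edge between the two chains then has an endpoint with $|y|\le1$, and this endpoint has $|x|\ge1/\sqrt\varepsilon$. So every path between $(0,2)$ and $(0,-2)$ has length at least $2/\sqrt\varepsilon$.
\end{proof}

\subsection{Rotated Yao graphs with at most four cones are not spanners}

\begin{theorem}\label{thm:four}
Let $2\le k\le4$, $t>1$ and $\eta>0$. There is a point set such that, if the cones at each point are rotated independently and uniformly at random, then $RY_k$ has spanning ratio greater than $t$ with probability at least $1-\eta$.
\end{theorem}
\begin{proof}
Take an ellipse with semi-axes $1$ and $t$. Place points on it at equal arc length, including the four ends of the axes. If the spacing is small enough, each point is strictly closer to its two neighbors along the ellipse than to any other point. Call the resulting convex polygon $P$.

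The interior angle at a vertex $p$ is less than $\pi$, and the cones have aperture at least $\pi/2$. Suppose that a boundary ray of the cones of $p$ is sufficiently close to the bisector of this angle. Then the two cones adjacent to the ray cover all other vertices of $P$, and each contains one polygon neighbor of $p$. So $p$ chooses these two neighbors and no other vertex of $P$.

With positive probability this happens at all vertices at once, and we then call $P$ \emph{bad}. In a bad polygon the only edges are the sides. Every path in it between the ends of the minor axis, which are at distance $2$, is longer than $2t$.

Now place many copies of $P$ at mutual distances greater than $4t$. Edges between copies are too long to be shortcuts, and they do not affect the choices within a copy. If there are enough copies, one of them is bad with probability at least $1-\eta$.
\end{proof}

For $k=1$ the graph need not be connected. Together with Theorems~\ref{thm:five} and~\ref{thm:six}, this answers the second question of~\cite{cY}.

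\begin{corollary}
The graphs $RY_k$ have bounded spanning ratio if and only if $k\ge5$.
\end{corollary}

\subsection{Continuous Yao graphs in three dimensions}

Define $cY(\theta)$ in $\mathbb R^3$ by using circular cones of half-angle $\theta/2$. Step~(1) in the proof of Lemma~\ref{lem:descent} fails there, because two edges can be skew. The theorem fails too.

\begin{theorem}\label{thm:3d}
There is an angle $\theta_0<\pi$ such that $cY(\theta)$ is not a spanner in $\mathbb R^3$ for any $\theta\ge\theta_0$.
\end{theorem}
\begin{proof}
We construct two interlocked periodic sets. Let $\delta=0.01$. In every unit square of the cubic grid $\mathbb Z^3$, place the twelve images of the points $(2\delta,2\delta)$ and $(1/3,\delta)$ under the symmetries of the square. Call this set $A$, and let $B=A+(\frac12,\frac12,\frac12)$. Every point of $A$ is within distance $2\delta$ of a grid line, and the grid lines are at distance $1/2$ from their translates. So $A$ and $B$ are at distance at least $1/2-4\delta>1/3$.

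We claim that each $p\in A$ lies in the interior of the convex hull of five points of $A$ that are within distance $1/3$ of $p$. By symmetry there are two cases.
\begin{itemize}
\item The point $(1/3,\delta,0)$ is interior to the triangle with vertices $(2\delta,2\delta,0)$, $(2/3,\delta,0)$, $(1/3,-\delta,0)$. The points $(1/3,0,\pm\delta)$ lie on opposite sides of its plane.
\item The point $(2\delta,2\delta,0)$ is interior to the triangle with vertices $(1/3,\delta,0)$, $(\delta,1/3,0)$, $(-2\delta,-2\delta,0)$. The points $(2\delta,0,\pm2\delta)$ lie on opposite sides of its plane.
\end{itemize}
By compactness of the sphere of directions, there is $\theta_0<\pi$ such that every cone of aperture at least $\theta_0$ with apex $p$ contains one of the five points. The same holds for $B$.

Let $S$ be the part of $A\cup B$ within distance $N$ of the origin. A point within distance $N-1$ of the origin chooses only edges of length at most $1/3$, and these stay in its own set. So every edge between $A$ and $B$ has an endpoint farther than $N-1$ from the origin. For fixed $a\in A$ and $b\in B$, it follows that $d(a,b)\to\infty$ as $N\to\infty$.
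\end{proof}

\section{Deferred proofs}\label{sec:deferred}

Here we prove the two lemmas on greedy paths used for Theorem~\ref{thm:six}.

\subsection{Proof of Lemma~\ref{lem:apex}}

\begin{proof}
Scale so that $|pq|=1$. For a step from $p'$ to $p''$, write $r=|p'p''|/|p'q|\le1$ and $\phi=\angle qp'p''<60\dg$. Then
\begin{equation}\label{eq:cos}
 |p''q|^2/|p'q|^2=1+r^2-2r\cos\phi .
\end{equation}
Call the step \emph{small} if $r\le1/2$. For a small step the right side of~\eqref{eq:cos} is at most $1-r/2\le(1-r/4)^2$. So a small step reduces the distance to $q$ by at least a quarter of its length.

Consider the first step that is not small or that ends within distance $0.975$ of $q$. Let it go from $p'$ to $z$. The earlier steps are small and together reduce the distance by less than $0.025$, so their total length is less than $0.1$. Hence $z$ is reached after length at most $1.1$, and $|pp'|<0.1$.

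Suppose that $|zq|>0.975$. Then $r>1/2$ for this step, and the left side of~\eqref{eq:cos} exceeds $0.95$. Therefore $2\cos\phi-r<0.1$. Since $2\cos\phi>1\ge r$, we get $r>0.9$ and $\cos\phi<0.55$, so $\phi>56\dg$. Thus $z$ is within distance $0.1+0.07$ of an apex of $p'q$. That apex is the image of $p'$ under a rotation by $60\dg$ about $q$, so it is within distance $0.1$ of an apex of $pq$. The total is less than $0.3$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hex}}

\begin{proof}
It suffices to consider one step, from $p$ to $p'$. The set $X$ is convex and invariant under rotation by $60\dg$ about $q$. So it contains the regular hexagon $X_p$ with center $q$ and vertex $p$.

The two sides of $X_p$ at $p$ make angles of $60\dg$ with $pq$. All points on the other four sides are farther than $|pq|$ from $p$, except for the two vertices adjacent to $p$. Since $\angle qpp'<60\dg$ and $0<|pp'|\le|pq|$, the point $p'$ lies in the interior of $X_p$, and hence in the interior of $X$.
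\end{proof}

\section{Conclusion}

We have determined which continuous Yao graphs and which rotated Yao graphs are spanners in the plane. The first are spanners exactly for $\theta<\pi$, and the second exactly for $k\ge5$. Compared with ordinary Yao graphs, where four cones suffice, giving up the common orientation costs one cone. Table~\ref{tab:results} collects the bounds.

\begin{table}[ht]
\centering
\caption{Bounds on the worst-case spanning ratio in the plane.}\label{tab:results}
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|l|c|c|}
\hline
Graph & Lower bound & Upper bound\\\hline\hline
$cY(\theta)$, $\theta<2\pi/3$ & & $6$, and $\dfrac{1}{1-2\sin(\theta/4)}$~\cite{cY}\\[4pt]\hline
$cY(\theta)$, $2\pi/3\le\theta<\pi$ & $\dfrac{1}{2\sqrt{\pi-\theta}}$ for $\theta\ge\pi-\frac19$ & $\dfrac{4-\cos\theta}{(2+\cos\theta)\cos(\theta/2)}$\\[4pt]\hline
$cY(\theta)$, $\theta\ge\pi$ & $\infty$~\cite{cY} & Not a spanner\\\hline
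$RY_k$, $k\le4$ & $\infty$ & Not a spanner\\\hline
$RY_k$, $k=5,6$ & & $100$\\\hline
$RY_k$, $k\ge7$ & & $\dfrac{1}{1-2\sin(\pi/k)}$~\cite{BDD}\\[4pt]\hline
\end{tabular}
\end{table}

Several quantitative questions remain. As $\theta$ approaches $\pi$, the spanning ratio of $cY(\theta)$ lies between $\Omega((\pi-\theta)^{-1/2})$ and $O((\pi-\theta)^{-1})$. We have not closed this gap, and we conjecture that the lower bound has the right order. The constant $100$ for five and six rotated cones is certainly far from optimal. Finally, it would be interesting to find the angle at which $cY(\theta)$ stops being a spanner in three dimensions.

\end{document}
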